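# Nucleon and diquark masses in the Nambu–Jona-Lasinio model: a sharp inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

By sampling the static approximation of the Faddeev equation, Pfaff *et al.* found that the nucleon of the Nambu–Jona-Lasinio model needs a strongly bound scalar diquark and a diquark coupling above its Fierz value. We prove constraints of this kind for all parameter values, without the static or the diquark pole approximation. For equal-time three-quark equations with scalar diquarks, we show that $m_N\ge\frac32 m_{(ud)}$ for any quark mass, coupling and monotonic cutoff profile, and that the constant $3/2$ is optimal. The physical nucleon thus requires $m_{(ud)}\le 626$ MeV. We extend the bound to include the axial diquark, again with optimal constants, and prove a weaker one for the four-dimensional Faddeev equation. For cutoffs above 550 MeV and quark masses above 450 MeV, each of the three bounds excludes the Fierz couplings.

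## I. Introduction

The strength of the quark-quark attraction controls color superconductivity in dense matter, but it cannot be measured directly. In the Nambu–Jona-Lasinio (NJL) model it is often fixed by a Fierz transformation of the color-current interaction. This gives $G_d=3G/4$ and $G_{d,V}=3G/8$ for the scalar and axial diquark couplings [1]. Another option is to fix it with baryon masses, computed from the Faddeev equation.

Pfaff, Hansen, Aichelin and Torres-Rincon followed the second route in a Bayesian analysis [2]. They found $G_d/G=1.53\pm0.04$ and a scalar diquark binding energy $B_{(ud)}\gtrsim500$ MeV. They also observed in their sample that the energy per quark is larger in the nucleon than in the diquark. Their calculation uses a static exchanged quark and a pointlike diquark propagator, and omits axial diquarks from the nucleon [3,4].

These approximations have been lifted numerically [5–7], and work on contact and instanton interactions continues [8,9]. The outcome depends on the implementation. With scalar diquarks and a quark mass of 400 MeV, the coupling at which a nucleon first binds differs by a factor 1.6 between Refs. [5] and [6]. The static calculation of Ref. [10] fits the nucleon with $B_{(ud)}=200$ MeV. It is therefore unclear which conclusions belong to the model itself.

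The closest analytic results we know are the Hall–Post inequalities [11], their versions for baryons [12], and the related limits on Borromean binding [13]. They compare three particles with two particles whose coupling is enhanced, by a factor 2 in the simplest form and $3/2$ in the improved nonrelativistic form. We show that the scalar diquark interaction needs no enhancement:

$$m_N\ \ge\ \tfrac32\,m_{(ud)} . \tag{1}$$

Our goals are to (i) prove Eq. (1), (ii) include the axial diquark, (iii) show that the constants are optimal, and (iv) bound the couplings, also in the four-dimensional Faddeev equation.

Sec. II defines the model and Sec. III derives two operator inequalities. Sec. IV presents their consequences and Sec. V summarizes. Technical steps are collected in the appendices.

## II. Nambu–Jona-Lasinio model

We use the three-flavor Lagrangian of Ref. [2], with scalar coupling $G$, 't Hooft coupling $K\ge0$, and diquark part

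$$\mathcal L_{qq}=G_d\,\Delta^\dagger\Delta-G_{d,V}\,\Delta^{\mu\dagger}\Delta_\mu ,\qquad G_d,\,G_{d,V}\ge0 . \tag{2}$$

Here $\Delta=q^TCi\gamma_5\tau^A\lambda^{A'}q$ and $\Delta^\mu=q^TC\gamma^\mu\tau^S\lambda^{A'}q$. The indices $A,A'$ run over antisymmetric Gell-Mann matrices and $S$ over symmetric ones. We only need nonstrange quarks, with bare mass $m_0\ge0$ and dressed mass $m$.

We write $E_p=\sqrt{\mathbf p^2+m^2}$ and $\int_p=\int d^3p/(2\pi)^3$. For two quarks with momenta $\mathbf p,\mathbf r$, let $\mathbf k$ be the relative momentum in their rest frame, so that $(E_p+E_r)^2-(\mathbf p+\mathbf r)^2=4E_k^2$. Each vertex carries a factor $\sqrt{F(k)}$, where $F$ is any nonnegative, nonincreasing, integrable profile. The choice $F=\Theta(\Lambda-k)$ is the three-momentum cutoff of Ref. [2], extended to moving pairs as an invariant-mass cutoff [10].

The gap equation reads

$$24\,G_\pi I_0=1-\frac{m_0}{m},\qquad I_0=\int_k\frac{F}{E_k},\qquad G_\pi=G-\frac K2\langle\bar ss\rangle\ge G . \tag{3}$$

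Between positive-energy quarks in a color singlet, Eq. (2) gives a separable attraction. At fixed pair momentum it is

$$V^{\rm pair}=g_s|w\rangle\langle w|+g_a\Big(\sum_{n=1}^3|w^n\rangle\langle w^n|-|w^0\rangle\langle w^0|\Big)P_1 , \tag{4}$$

with $g_s=16G_d$, $g_a=16G_{d,V}$, and $P_1$ the projector on pair isospin one. As shown in App. A, the scalar vertex is

$$w=\sqrt{F(k)}\;c\;\chi,\qquad c^2=\frac{E_k^2}{E_pE_r}\le1,\qquad \chi=\frac12\sum_{\alpha,\beta=1}^4U_{\alpha\beta}\,|\alpha\beta\rangle . \tag{5}$$

The indices $\alpha,\beta$ label spin and isospin, $U(\mathbf p,\mathbf r)$ is unitary, and $\chi$ is an isosinglet.

For three quarks with $\mathbf p_1+\mathbf p_2+\mathbf p_3=0$, let $V_i$ be the operator (4) for the pair with spectator $i$. Put $V=\sum_iV_i$ and $M_0=\sum_iE_{p_i}$. A baryon of mass $M$ solves

$$\psi=\mathcal G(M)V\psi,\qquad \mathcal G(M)=\frac1{M_0-M}+\frac{\eta}{M_0+M} . \tag{6}$$

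We treat two equal-time reductions together.

- For $\eta=0$, Eq. (6) is the eigenvalue problem of the no-pair Hamiltonian $M_0-V$.
- For $\eta=1$, $\mathcal G$ is a propagator of Blankenbecler–Sugar type [14]. Equation (6) is then the eigenvalue problem of the squared mass $M_0^2-2M_0^{1/2}VM_0^{1/2}$.

Both keep the momentum dependence of the quark exchange and the two-quark continuum. We call $m_N$ the lowest mass in the isospin-$\frac12$ spectrum. For $0\le M<3m$, the statement $m_N\ge M$ is equivalent to $\mathcal G(M)^{-1}\ge V$ on these states.

The same equation for two quarks at rest gives the diquark masses through $g_s\Pi_s=1$ and $g_a\Pi_a=1$, where

$$\begin{aligned}\Pi_s(M)&=\int_kF\Big[\frac1{2E_k-M}+\frac\eta{2E_k+M}\Big],\\ \Pi_a(M)&=\int_kF\Big(1-\frac{k^2}{3E_k^2}\Big)\Big[\frac1{2E_k-M}+\frac\eta{2E_k+M}\Big].\end{aligned} \tag{7}$$

For $\eta=1$ these are the standard equations of the random phase approximation.

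## III. Methodology

Instead of solving Eq. (6) for sampled parameters, we bound $V$ by the kinetic energy.

### A. Reduced couplings

Fix an energy per quark $0\le\mu<m$ and define

$$\frac1{a_p}=\frac1{E_p-\mu}+\frac{\eta}{E_p+\mu},\qquad \xi_s=g_s\Pi_s(2\mu),\qquad \xi_a=g_a\Pi_a(2\mu). \tag{8}$$

The function $a_p$ is positive and increases with $|\mathbf p|$, and $\Pi_s(2\mu)=\int_kF/(2a_k)$. The reduced couplings $\xi_s,\xi_a$ increase with $\mu$. Each equals one when the corresponding diquark has mass $2\mu$.

Writing $a_i=a_{p_i}$, we have

$$\mathcal G(3\mu)^{-1}\ \ge\ D\equiv a_1+a_2+a_3 . \tag{9}$$

For $\eta=0$ this is an equality. For $\eta=1$ the left side is $(M_0-9\mu^2/M_0)/2$, while $a_p=(E_p-\mu^2/E_p)/2$. The claim then follows from $9/M_0\le\sum_i1/E_{p_i}$.

For the pair with spectator $i$ we define

$$S_i=\frac{|w\rangle\langle w|}{\Pi_s(2\mu)},\qquad A_i=\frac{\sum_n|w^n\rangle\langle w^n|\,P_1}{\Pi_a(2\mu)} .$$

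Dropping the repulsive $w^0$ term gives $V_i\le\xi_sS_i+\xi_aA_i$. Below, $(i,j,l)$ is a permutation of $(1,2,3)$.

### B. Three-quark bound for the scalar interaction

The central step uses the Birman–Schwinger principle and a weighted Cauchy–Schwarz inequality. The same general tools are used in stability proofs for point interactions [15].

**Lemma 1.**
$$S_1+S_2+S_3\le D . \tag{10}$$

*Proof.* Let $\phi_i(\mathbf p_i)$ be three spectator wave functions with values in the spin-isospin space $\mathbb C^4$. Define

$$\mathcal W\phi=\sum_i w(\mathbf p_j,\mathbf p_l)\otimes\phi_i(\mathbf p_i).$$

Then $\sum_iS_i=\mathcal W\mathcal W^\dagger/\Pi_s(2\mu)$. It is enough to show that $\|D^{-1/2}\mathcal W\phi\|^2\le\Pi_s(2\mu)\sum_i\|\phi_i\|^2$.

At fixed momenta, Eq. (5) gives the overlap of two different pairings:

$$\big|\langle\chi_{23}\otimes\phi_1,\ \chi_{13}\otimes\phi_2\rangle\big|=\tfrac14\big|\langle\phi_1,U_{13}U_{23}^\dagger\phi_2\rangle\big|\le\tfrac14|\phi_1||\phi_2| .$$

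Put $y_i=|w(\mathbf p_j,\mathbf p_l)|\,|\phi_i(\mathbf p_i)|$ and $\sigma_i=\frac14(1/a_j+1/a_l)$. Then

$$\begin{aligned}|\mathcal W\phi|^2&\le\sum_iy_i^2+\frac12\sum_{i<j}y_iy_j\\&\le\sum_iy_i^2\,(1+a_i\sigma_i)\ \le\ D\sum_i\sigma_i\,y_i^2 .\end{aligned} \tag{11}$$

The second inequality uses $2y_iy_j\le y_i^2a_i/a_j+y_j^2a_j/a_i$. The third uses $1\le(a_j+a_l)\sigma_i$.

Divide by $D$ and integrate. Since $|w|$ is symmetric in its two momenta, the term with spectator momentum $\mathbf q$ becomes

$$\int_q|\phi_i(\mathbf q)|^2\int_p\frac{Fc^2}{2a_p},\qquad \mathbf r=-\mathbf p-\mathbf q .$$

It remains to show that, for every $\mathbf q$,

$$\int_p\frac{Fc^2}{2a_p}\le\int_k\frac{F}{2a_k}=\Pi_s(2\mu). \tag{12}$$

Any allowed $F$ is a positive superposition of step functions, so we may take $F=\Theta(\Lambda-k)$. The function $\rho(\mathbf p)=Fc^2$ lies between 0 and 1. By Eq. (A2), its integral is at most that of $\Theta_p=\Theta(\Lambda-|\mathbf p|)$. Since $a_p$ is increasing, $(\Theta_p-\rho)(1/a_p-1/a_\Lambda)\ge0$ at every point. Hence

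$$\int_p\frac{\Theta_p-\rho}{a_p}\ge\frac1{a_\Lambda}\int_p(\Theta_p-\rho)\ge0 ,$$

which is Eq. (12). ∎

The overlap $1/4$ is a factor $1/2$ from spin times a factor $1/2$ from isospin. It is exactly the value for which the last step of Eq. (11) works.

### C. Two-quark bound

The second ingredient says that moving a pair does not increase its binding strength. It is proved in App. B.

**Lemma 2.**
$$S_i+A_i\le a_j+a_l . \tag{13}$$

Summing over pairs gives $\sum_i(S_i+A_i)\le2D$, which is the simplest Hall–Post estimate. Lemma 1 improves it by a factor two in the scalar channel.

## IV. Results and discussion

### A. Mass inequality

**Theorem 1.** For $\eta=0$ or $1$, any profile $F$, any couplings and any $0\le\mu<m$,

$$V\le\big[\xi_a+\max(\xi_s,\xi_a)\big]\,\mathcal G(3\mu)^{-1}. \tag{14}$$

In particular, $m_N\ge3\mu$ whenever the bracket is at most one.

*Proof.* Lemmas 1 and 2 give

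$$V\le(\xi_s-\xi_a)\sum_iS_i+\xi_a\sum_i(S_i+A_i)\le\big[\max(\xi_s-\xi_a,0)+2\xi_a\big]D .$$

Equation (9) completes the proof. ∎

If $G_{d,V}\le G_d$, then $\xi_a\le\xi_s$. By continuity in $\mu$, a nucleon of mass $m_N<3m$ then requires

$$\xi_s+\xi_a\ge1\qquad\text{at }\mu=m_N/3 . \tag{15}$$

Now set $G_{d,V}=0$, as Ref. [2] does in the nucleon, and assume a stable vacuum, $g_s\Pi_s(0)\le1$. If the diquark is unbound, then $\xi_s\le1$ for all $\mu<m$, and there is no three-quark bound state. If it is bound, the choice $\mu=m_{(ud)}/2$ gives Eq. (1). For $m_N=939$ MeV,

$$m_{(ud)}\le626\ \text{MeV},\qquad B_{(ud)}=2m-m_{(ud)}\ge\tfrac23(3m-m_N). \tag{16}$$

The ordering of energies per quark observed in Ref. [2] is therefore exact in Eq. (6). With scalar diquarks alone, the diquark threshold in quark chemical potential never lies above the nucleon threshold. Ref. [6] found the opposite ordering at low density with an axial coupling included. In Eq. (6), such a reversal is possible only with that coupling, and Eq. (15) gives its minimum size.

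The operators $S_i$ vanish on isospin-$\frac32$ states. A $\Delta$ baryon thus requires $2\xi_a\ge1$ at $\mu=m_\Delta/3$, which is only the Hall–Post condition.

### B. Optimality

Take $F=e^{-k^2/\Lambda^2}$ and let $\Lambda/m\to0$ at fixed $\mu/m$, $\xi_s$ and $\xi_a$. We use the normalized trial state

$$\psi\propto\exp\Big(-\sum_i\frac{\mathbf p_i^2}{4\Lambda^2}\Big)\,\Xi .$$

Here $\Xi$ is the symmetric spin-isospin wave function of the nucleon. Each pair in $\Xi$ has spin and isospin $(0,0)$ or $(1,1)$, with probability $1/2$ each.

After rescaling momenta by $\Lambda$, one has $\mathbf k\to(\mathbf p-\mathbf r)/2$, $c\to1$ and $w^0\to0$. The vertices $w$ and $w^n$ become $\sqrt F$ times the spin singlet and triplet states. All vertices are bounded and $\psi$ is Gaussian, so these limits may be taken under the integrals.

Because $\sum_i\mathbf p_i^2\to2\mathbf k^2+\frac32\mathbf q^2$, the relative wave function of every pair is proportional to $\sqrt F$. Let $a_0$ be $a_p$ at $\mathbf p=0$. Both $\Pi_s(2\mu)$ and $\Pi_a(2\mu)$ behave as $\int_kF/(2a_0)$. Hence $\langle S_i\rangle$ and $\langle A_i\rangle$ tend to $a_0$, and

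$$\langle\mathcal G(3\mu)^{-1}-V\rangle\ \to\ 3a_0\,(1-\xi_s-\xi_a).$$

Whenever $\xi_s+\xi_a>1$, we therefore have $m_N<3\mu$ for small enough $\Lambda/m$. The line $\xi_s+\xi_a=1$ is the best possible one throughout $0\le\xi_a\le\xi_s$.

For $G_{d,V}=0$ and fixed $0<m_{(ud)}<2m$, we may choose $\mu$ just above $m_{(ud)}/2$. This shows that $m_N/m_{(ud)}\to3/2$, so the constant in Eq. (1) cannot be raised. For a given cutoff and quark mass, the inequality need not be saturated.

### C. Four-dimensional Faddeev equation

Equation (6) does not contain all time orderings. We now consider the covariant Faddeev equation with scalar diquarks [5,6], which does. As in Ref. [2], a sharp cutoff $\Lambda$ acts on the two-quark loop in its rest frame and on the quark-diquark loop.

Give each quark the real energy $\mu=M/3<m$ and perform the Wick rotation. Up to constant unitary Dirac matrices, the equation reads

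$$\Phi(\omega,\mathbf q)=\frac12\int_{|\mathbf p|\le\Lambda}\int\frac{d\omega'}{2\pi}\,\mathcal S(-\omega-\omega',-\mathbf p-\mathbf q)\,\mathcal S(\omega',\mathbf p)\,T(\omega',\mathbf p)\,\Phi(\omega',\mathbf p), \tag{17}$$

for $|\mathbf q|\le\Lambda$. The propagators are

$$\mathcal S(\omega,\mathbf p)=(\mu+i\omega-\boldsymbol\alpha\cdot\mathbf p-\gamma_0m)^{-1}\gamma_0,$$

$$T^{-1}(\omega,\mathbf p)=\frac1{g_s}-\int_{k\le\Lambda}\frac{4E_k}{4E_k^2+\mathbf p^2-(2\mu-i\omega)^2}.$$

The prefactor $1/2$ counts two exchanges, each with overlap $1/4$. It agrees with Eqs. (12) and (25) of Ref. [6], where $g_S=2G_d/3$ and $3\times4g_S=g_s/2$.

**Theorem 2.** If Eq. (17) has a nonzero square-integrable solution with $0\le M=3\mu<3m$, then

$$\frac1{g_s}\le\Pi_s(2\mu)+\frac W2,\qquad W=\int_{k\le\Lambda}\frac1{2(E_k-\mu)}, \tag{18}$$

where $\Pi_s$ is taken with $\eta=1$.

*Proof.* We may assume $1/g_s>\Pi_s(2\mu)$, since otherwise Eq. (18) already holds. Put $\Omega^2=4E_k^2+\mathbf p^2$. The denominator of the loop integral in $T^{-1}$ has modulus

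$$|\Omega-2\mu+i\omega|\,|\Omega+2\mu-i\omega|\ge4E_k^2-4\mu^2 .$$

Hence $|T|\le t\equiv[1/g_s-\Pi_s(2\mu)]^{-1}$. In this case the Wick rotation crosses no singularity.

The Dirac Hamiltonian is Hermitian with eigenvalues $\pm E_p$. The operator norm of the propagator is therefore $\|\mathcal S\|=|E_p-\mu-i\omega|^{-1}$, and

$$\int\frac{d\omega}{2\pi}\|\mathcal S(\omega,\mathbf p)\|^2=\frac1{2(E_p-\mu)} .$$

Apply the Cauchy–Schwarz inequality to Eq. (17) and integrate over $\omega$ and $\mathbf q$. This gives

$$1\le\frac{t^2}4\int_{|\mathbf p|\le\Lambda}\frac1{2(E_p-\mu)}\int_{|\mathbf q|\le\Lambda}\frac1{2(E_{p+q}-\mu)} .$$

By the argument used for Eq. (12), the inner integral is largest when the ball is centered at the origin. It is thus at most $W$. We obtain $tW\ge2$, which is Eq. (18). ∎

Without the term $W/2$, Eq. (18) would be equivalent to Eq. (1). We have not proved Eq. (1) itself for the four-dimensional equation.

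### D. Model parameters

We now take $\eta=1$, a sharp cutoff, and $\mu=m_N/3=313$ MeV. Define

$$R=\frac{\Pi_s(2\mu)}{I_0},\qquad R_a=\frac{\Pi_a(2\mu)}{I_0},\qquad R_c=R+\frac{W}{2I_0}.$$

Eliminating $I_0$ with Eq. (3), the conditions (15) and (18) imply respectively

$$G_dR+G_{d,V}R_a\ge\tfrac32G_\pi\qquad(G_{d,V}\le G_d), \tag{19}$$

$$G_dR_c\ge\tfrac32G_\pi . \tag{20}$$

The three ratios are elementary functions, given in App. C. We also show there that the bounds become stronger as $\Lambda$ or $m$ increases from the values in Table I.

**Table I.** Lower bounds on $G_d/G_\pi$, and hence on $G_d/G$, for $m_N=939$ MeV. They are evaluated at $\Lambda=550$ MeV, the lower edge of the prior of Ref. [2]. Each row also holds for every larger cutoff and quark mass.

| $m$ (MeV) | $R$ | $R_a$ | $R_c$ | Eq. (19), $G_{d,V}=0$ | Eq. (19), $G_{d,V}=G_d/2$ | Eq. (20) |
|---|---|---|---|---|---|---|
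| 320 | 1.933 | 1.614 | 2.745 | 0.776 | 0.547 | 0.546 |
| 350 | 1.676 | 1.399 | 2.357 | 0.895 | 0.631 | 0.636 |
| 400 | 1.496 | 1.267 | 2.083 | 1.003 | 0.704 | 0.720 |
| 450 | 1.393 | 1.200 | 1.925 | 1.077 | 0.752 | 0.779 |
| 515 | 1.306 | 1.148 | 1.790 | 1.148 | 0.798 | 0.838 |
| 600 | 1.233 | 1.106 | 1.674 | 1.217 | 0.840 | 0.896 |

For all $\Lambda\ge550$ MeV and $K\ge0$, the Fierz value $G_d/G=3/4$ cannot give the physical nucleon mass in the following cases:

1. Eq. (6) with scalar diquarks, for every $m\ge320$ MeV.
2. Eq. (6) with the axial diquark at its Fierz strength, for every $m\ge450$ MeV.
3. The four-dimensional equation (17), for every $m\ge450$ MeV.

Lemma 2 alone would give $G_d/G_\pi\ge3/(4R)$, which is always below $3/4$.

The $\Delta$ baryon gives an independent condition. At $\mu=1232/3$ MeV and $m=450$ MeV one finds $R_a=1.775$. Hence $G_{d,V}/G\ge3/(4R_a)>0.42$ for $m\ge450$ MeV, again above the Fierz value.

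The posterior mean of Ref. [2] has $m=515$ MeV, $\Lambda=568$ MeV and $G_\pi/G=1.176$, for which $R=1.298$. With scalar diquarks, our bounds read $G_d/G>1.35$ and $B_{(ud)}\ge404$ MeV. The sampled values are $1.53\pm0.04$ and $541\pm114$ MeV, so most of the reported enhancement is needed even without the static approximation.

We do not recover the thresholds $B_{(ud)}\gtrsim500$ MeV and $m\gtrsim480$ MeV of Ref. [2], and they cannot hold for all cutoff profiles. The models of Sec. IV B come arbitrarily close to equality in Eq. (16) for any $m>m_N/3$. The static fit of Ref. [10] also lies near that limit, with $m=400$ MeV and $m_{(ud)}=600$ MeV.

## V. Summary

We have proved that the equal-time three-quark equations of the NJL model with scalar diquarks obey $m_N\ge\frac32m_{(ud)}$. The result needs no prior, no static or pole approximation, and no particular cutoff profile. With an axial coupling no larger than the scalar one, it becomes $\xi_s+\xi_a\ge1$. Both bounds are optimal in this class of models.

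For the four-dimensional equation we obtained a weaker explicit bound. In both settings the Fierz couplings are excluded for $\Lambda\ge550$ MeV and $m\ge450$ MeV. The sharp constant for the four-dimensional equation and the extension to strange baryons remain open.

## Appendix

### A. Vertices and pair kinematics

Take the pair momentum $\mathbf Q=\mathbf p+\mathbf r$ along $z$, and put $\gamma^2=1+Q^2/(4E_k^2)$. The boost from the pair rest frame gives

$$\mathbf p_\perp=-\mathbf r_\perp=\mathbf k_\perp,\qquad p_z,r_z=\frac Q2\pm\gamma k_z,\qquad E_p,E_r=\gamma E_k\pm\frac{Qk_z}{2E_k}.$$

Therefore

$$E_p+E_r=2\gamma E_k,\qquad E_pE_r=\gamma^2E_k^2-(\gamma^2-1)k_z^2\ge E_k^2 . \tag{A1}$$

At fixed $\mathbf Q$ one has $\partial p_z/\partial k_z=\gamma-(\gamma^2-1)k_z^2/(\gamma E_k^2)=1/(\gamma c^2)$, so that

$$c^2\,d^3p=\frac{d^3k}{\gamma}\le d^3k . \tag{A2}$$

With spinors normalized by $\bar uu=2m$, the spin parts of $w$ and $w^\mu$ are the complex conjugates of

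$$\sqrt{\frac{F}{8E_pE_r}}\;u^T(\mathbf p)\,C\,\Gamma\,u(\mathbf r),\qquad \Gamma=i\gamma_5,\ \gamma^\mu .$$

The factor 16 in $g_s$ and $g_a$ is a product of four factors 2. They come from the two contractions, the flavor trace, the color trace, and this normalization of the vertex.

In the Dirac representation, $u^TC\gamma_5u$ is, up to a phase, the spin matrix

$$\sqrt{(E_p+m)(E_r+m)}\;\sigma_2\left[1-\frac{\mathbf p\cdot\mathbf r+i\boldsymbol\sigma\cdot(\mathbf p\times\mathbf r)}{(E_p+m)(E_r+m)}\right].$$

This is a multiple of a unitary matrix. Its squared elements sum to $4(E_pE_r-\mathbf p\cdot\mathbf r+m^2)=8E_k^2$. Multiplying by the normalized isosinglet gives Eq. (5).

For the axial vertex, the trace $\mathrm{Tr}[(\gamma\cdot r-m)\gamma^n(\gamma\cdot p+m)\gamma^{n'}]$ gives

$$w^{n\dagger}w^{n'}=F\left[c^2\delta^{nn'}+\frac{p^nr^{n'}+p^{n'}r^n}{2E_pE_r}\right]. \tag{A3}$$

The component $w^0$ vanishes for a pair at rest. Equations (5) and (A3) at $Q=0$ then give Eq. (7).

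### B. Proof of Lemma 2

We first show that

$$a_p+a_r\ge2\gamma a_k . \tag{B1}$$

For $\eta=0$, the left side is $2\gamma E_k-2\mu\ge2\gamma(E_k-\mu)$. For $\eta=1$, Eq. (A1) gives

$$a_p+a_r=\gamma E_k\Big(1-\frac{\mu^2}{E_pE_r}\Big)\ge\gamma E_k\Big(1-\frac{\mu^2}{E_k^2}\Big)=2\gamma a_k .$$

At fixed $\mathbf Q$, the inequality $\sum_n|v^n\rangle\langle v^n|\le C\,(a_p+a_r)$ holds if the matrix $\int_pv^{n\dagger}v^{n'}/(a_p+a_r)$ has no eigenvalue above $C$. For the scalar vertex, Eqs. (A2) and (B1) give

$$\int_p\frac{Fc^2}{a_p+a_r}\le\int_k\frac F{2\gamma^2a_k}\le\Pi_s(2\mu).$$

For the axial vertex, the off-diagonal elements of Eq. (A3) vanish after the azimuthal integration. The diagonal elements are

$$Fc^2\Big(1-\frac{k_x^2}{E_k^2}\Big),\qquad Fc^2\Big(1-\frac{k_y^2}{E_k^2}\Big),\qquad Fc^2\gamma^2\Big(1-\frac{k_z^2}{E_k^2}\Big).$$

By Eqs. (A2) and (B1), each of the three integrals is at most

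$$\int_kF\Big(1-\frac{k^2}{3E_k^2}\Big)\frac1{2a_k}=\Pi_a(2\mu).$$

Thus $S_i\le(a_j+a_l)(1-P_1)$ and $A_i\le(a_j+a_l)P_1$. Adding the two proves Eq. (13). ∎

### C. Loop integrals

For the sharp cutoff, define $\kappa=\sqrt{m^2-\mu^2}$, $L=\operatorname{arsinh}(\Lambda/m)$ and

$$N=\int_0^\Lambda\frac{k^2dk}{E_k}=\frac{\Lambda E_\Lambda-m^2L}{2},$$

$$J=\int_0^\Lambda\frac{k^2dk}{E_k(k^2+\kappa^2)}=L-\frac\kappa\mu\arctan\frac{\mu\Lambda}{\kappa E_\Lambda}.$$

The ratios in Table I are

$$R=1+\frac{\mu^2J}{N},\qquad R_a=\frac23R+\frac{m^2J}{3N},\qquad R_c=\frac54R+\frac{\mu}{4N}\Big(\Lambda-\kappa\arctan\frac\Lambda\kappa\Big).$$

For example, $m=450$ MeV and $\Lambda=550$ MeV give $N=91124\ \text{MeV}^2$ and $J=0.36590$. Then $R+R_a/2=1.993<2$, which is the condition for excluding the Fierz pair of couplings.

The three ratios are averages over $0\le k\le\Lambda$, with weight $k^2dk/E_k$, of

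$$h=\frac{E_k^2}{E_k^2-\mu^2},\qquad h_a=\frac{2E_k^2+m^2}{3(E_k^2-\mu^2)},\qquad h_c=h+\frac{E_k}{4(E_k-\mu)} .$$

All three functions decrease with $k$, so the ratios decrease with $\Lambda$. It therefore suffices to study the dependence on $m$ at $\Lambda=550$ MeV.

At fixed $k$, the functions $h$ and $h_c$ decrease with $m$. For $0\le x\le1$, the derivative of $h+xh_a$ with respect to $m^2$ has the sign of $xk^2-3(1+x)\mu^2$. This is negative for $k\le550$ MeV and $\mu=313$ MeV. The derivative of $h_a$ alone has the sign of $k^2-3\mu^2$, which is negative for $k\le550$ MeV and $\mu=m_\Delta/3$.

Finally, raising $m$ multiplies the weight by an increasing function of $k$. This lowers the average of any decreasing function. The monotonicity used in Sec. IV D follows.
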